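\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\de}{\partial}

\begin{document}

\title{Bouncing braneworlds in an arbitrary bulk:\\
a no-go theorem and a ghost-free Kalb-Ramond bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a spatially flat, mirror-symmetric 3-brane of positive energy in a
5-dimensional bulk with arbitrary fields, arbitrary time dependence and no
assumed isometry. We prove that if the null energy condition holds and the
bulk is predictable from initial data, the brane cannot contract from the
infinite past and re-expand for ever to infinite size. When its energy density
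has a positive lower bound, Minkowski space is the only such brane with
infinite four-volume in both time directions. For bounces of finite duration
we obtain a sharp criterion involving only the scale factor, density and
pressure of the brane. The known Kalb-Ramond bounce outside a horizon escapes
these results because of a sign error, which makes the 2-form a ghost. We give
an exact flat bounce outside the horizon with a real 2-form and a black hole
of positive mass, obtained by dropping the mirror symmetry.
\end{abstract}

\section{Introduction}

On a Randall-Sundrum brane \cite{RS} the Einstein equations are corrected by a
projection of the bulk Weyl tensor, which has no definite sign \cite{SMS}. The
4-dimensional theorems that forbid a spatially flat bounce
\cite{Penrose,Burwig} therefore do not apply, even when every field obeys the
null energy condition (NEC). A brane in a Reissner-Nordstr{\o}m-AdS bulk does
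bounce \cite{MP,KT}, but Hovdebo and Myers showed that it first crosses an
unstable Cauchy horizon \cite{HM}. De Risi \cite{DeRisi} proposed to avoid
this with a Kalb-Ramond black hole of negative mass, outside whose horizon a
flat brane would turn around. More recently, the Cauchy horizon was found to
reappear in a bulk containing a cloud of strings \cite{Sherpa1}, and bounces
outside the horizon were obtained for dark bubbles \cite{Sherpa1,Sherpa2},
which have no mirror symmetry \cite{Bubble}.

These works examine one static bulk at a time. They leave open whether some
other choice of fields, or a time-dependent bulk, gives a healthy flat bounce
on a Randall-Sundrum brane. The general results we know of do not decide the
question. The theorem of Cline and Firouzjahi \cite{CF} concerns static
branes. Leichenauer and Levine \cite{LL} bound the null curvature of a brane
by assuming that signals cannot take shortcuts through the bulk, an assumption
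that fails when the brane carries matter \cite{Ishihara}. The braneworld
Penrose-Wall theorem \cite{Shahbazi} needs a quantum trapped surface, whose
existence depends on areas in the bulk.

Here we answer the question in the negative for every bulk. Our conditions
involve only the scale factor, density and pressure of the brane, and they
also exclude cyclic and emergent universes. The local focusing argument we use
comes from the work of Galloway and of Chru\'sciel, Galloway and Solis on
topological censorship \cite{Galloway,CGS}. The new step is to apply it to
slices of the brane that are tilted until they are almost null. A bounce gives
enough room to do so while keeping the slices untrapped. This forbids bulk
shortcuts, whereas the bounce itself requires them.

The plan is as follows. In section \ref{Bulk} we correct the Kalb-Ramond
solution of \cite{DeRisi} and state our assumptions. In section \ref{Signals}
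we derive a speed limit for bulk signals. Section \ref{Cosm} contains the two
no-go theorems and a ghost-free bounce without mirror symmetry. Section
\ref{Concl} discusses the scope of the results and what remains open.

\section{The 5-D background}
\label{Bulk}

The bulk action used in \cite{DeRisi} is
\begin{equation}
S=\frac{M^3}{2}\int d^5x\sqrt{-g}\left(R-2\Lambda e^{\sigma_1\phi}
-\frac{1}{12}e^{\sigma_2\phi}\cH_{ABC}\cH^{ABC}-(\de\phi)^2\right),
\label{action}
\end{equation}
where $\cH$ is the field strength of the 2-form. For a null vector $\ell$, put
$\omega_{AB}=\ell^C\cH_{CAB}$. The Einstein equations give
\begin{equation}
R_{AB}\ell^A\ell^B=(\ell^A\de_A\phi)^2
+\tfrac14 e^{\sigma_2\phi}\omega_{AB}\omega^{AB}\geq0 .
\label{nec}
\end{equation}
The last term is a sum of squares because $\ell^A\omega_{AB}=0$. Thus every
real solution obeys the NEC.

Consider now the static planar ansatz with $\phi=0$,
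\begin{equation}
ds^2=-f\,dt^2+\frac{dR^2}{f}+R^2d\bx^2,\qquad
\cH=2Q\,dx^1\wedge dx^2\wedge dx^3 .
\label{static}
\end{equation}
The dilaton equation requires $\sigma_1\Lambda=\sigma_2Q=0$, so for this
solution we set $\sigma_1=\sigma_2=0$. The $tt$ equation is
$3f'/2R+3f/R^2=-\Lambda-Q^2/R^6$, and one finds
\begin{equation}
f=-\frac{\Lambda}{6}R^2-\frac{\mu}{R^2}+\frac{Q^2}{3R^4}.
\label{f}
\end{equation}
This is the Reissner-Nordstr{\o}m-AdS metric. In \cite{DeRisi} the last term
has the opposite sign. The discrepancy arises in the dualization
$\cH^{ABC}=\epsilon^{ABCDE}F_{DE}$, which in Lorentzian signature gives
$\cH^2=-12F^2$, whereas $+12F^2$ is used there. As an independent check, for
$\ell=f^{-1/2}\de_t+R^{-1}\de_1$ the metric (\ref{static}) has
\begin{equation}
R_{AB}\ell^A\ell^B=\frac{1}{2R^3}\left[R^5\left(f/R^2\right)'\right]' .
\end{equation}
This equals $2Q^2/R^6$ for (\ref{f}), in agreement with (\ref{nec}), and
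$-2Q^2/R^6$ for the metric of \cite{DeRisi}. The latter therefore needs a
ghost 2-form. With a real field, $\Lambda<0$ and $\mu<0$ give $f>0$
everywhere, and the singularity is naked.

To see whether any other background does better, we now abandon both
(\ref{action}) and (\ref{static}). Let $\cM$ be one of the two mirror copies
of the bulk, a smooth spacetime with timelike boundary. The brane is a
component of the boundary, with induced metric
\begin{equation}
\gamma=-d\tau^2+a(\tau)^2d\bx^2,\qquad \bx\in\mathbb{R}^3,\qquad H=\dot a/a .
\end{equation}
The time $\tau$ ranges over an open interval, finite or infinite. The brane
stress tensor $S_{\mu\nu}$ has density $\rho(\tau)$ and pressure $p(\tau)$,
\emph{both including the tension}. It need not be conserved. If $n$ is the
unit normal pointing out of $\cM$ and $K_{\mu\nu}=\nabla_\mu n_\nu$, the
junction condition reads
\begin{equation}
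K_{\mu\nu}-K\gamma_{\mu\nu}=\frac{S_{\mu\nu}}{2M^3}.
\label{junction}
\end{equation}
We use units $2M^3=1$ except where $M$ is displayed. Our assumptions are the
following.
\begin{description}
\item[(A) Bulk NEC.] $R_{AB}\ell^A\ell^B\geq0$ for all null $\ell$.
\item[(B) Brane energy.] $\rho>0$ and $\rho+p\geq0$. Other boundary branes are
allowed, with tension of either sign, if they obey the NEC. By
(\ref{junction}), $K(\ell,\ell)\geq0$ for every null $\ell$ tangent to
$\de\cM$.
\item[(C) Predictability.] $\cM$ is globally hyperbolic as a spacetime with
timelike boundary \cite{CGS,AFS}, and each slice $\tau=\mathrm{const}$ of the
brane lies in a Cauchy surface of $\cM$, that is, in a hypersurface met
exactly once by every inextendible causal curve.
\end{description}
We are free to take for $\cM$ just the region that can both send signals to
the brane and receive signals from it. Hidden singularities and Poincar\'e
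horizons are thus permitted. For example, (C) holds for every regular metric
\begin{equation}
-\Omega(u,v)^2du\,dv+R(u,v)^2d\bx^2,\qquad \eta_-<u\leq v<\eta_+,
\label{diamond}
\end{equation}
with the brane at $u=v$. Any spacelike curve from the brane to the corner
$(\eta_-,\eta_+)$ defines a Cauchy surface. Assumption (C) fails when the
brane crosses a Cauchy horizon.

We shall use three facts of causal theory. First, the relation of being joined
by a timelike curve is open, and a timelike curve followed or preceded by a
causal one can be replaced by a timelike curve \cite[sect.~2.2]{AFS}. Second,
$J^+(U)\cap J^-(\mathcal{S})$ is compact if $U$ is compact and $\mathcal{S}$
is a Cauchy surface \cite[Prop.~2.1]{CGS}. Third, a causal curve between brane
events arrives at a strictly later $\tau$. Otherwise we could continue it
along a comoving worldline and meet a Cauchy surface twice.

\section{Signals through the bulk}
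\label{Signals}

Throughout this section we assume (A), (B) and (C). Let $\Sigma$ be a
spacelike hypersurface of the brane, $u$ its future unit normal within the
brane, and $\Theta$ the expansion of $u$ along $\Sigma$. In the bulk, $\Sigma$
has the two null normals $u\pm n$. By (\ref{junction}) the trace of
$K_{\mu\nu}$ over $\Sigma$ is $S(u,u)$, so the null expansions are
\begin{equation}
\theta_\pm=\Theta\pm S(u,u).
\label{theta}
\end{equation}
Light leaving the brane has expansion $\theta_-$, and light arriving at it has
expansion $\theta_+$. The next statement is a version of
\cite[Prop.~3.3]{CGS}. We give the proof because our curves could a priori run
along the boundary. Convexity prevents this; see \cite{HS} for the general
theory of null-convex boundaries.

\begin{lemma}
\label{contact}
Let $P_1\neq P_2$ be interior points of spacelike hypersurfaces
$\Sigma_1,\Sigma_2$ of the brane. Suppose that $\theta_-<0$ for $\Sigma_1$ at
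$P_1$ and $\theta_+>0$ for $\Sigma_2$ at $P_2$. If a future-directed causal
curve $c$ in $\cM$ runs from $P_1$ to $P_2$, then a future-directed timelike
curve runs from $\Sigma_1$ to $\Sigma_2$.
\end{lemma}

\begin{proof}
Suppose there is no such curve. Then no point of $c$ lies in $I^+(\Sigma_1)$,
and no two points of $c$ are joined by a timelike curve. Let $z\geq0$ be the
Gaussian distance from the boundary.

\emph{The curve leaves the brane at once.} Choose coordinates $(t,y^i,z)$ in
which the metric is Minkowskian at $P_1$ and $\Sigma_1=\{t=z=0\}$. If a point
$(t,y^i,z)$ of $c$ just after $P_1$ had $z\leq t/2$, the coordinate segment
reaching it from $(0,y^i,0)$ would be timelike. Hence $z>t/2$, and $c$ enters
the interior transversally. Being achronal, it is a null geodesic, with
tangent $\ell$, until it next meets the boundary at a point $P'$.

\emph{It returns transversally, and $P'=P_2$.} Near $P'$ the vector $\ell$
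differs by $O(z+|z'|)$ from a null vector tangent to the boundary, where a
prime on $z$ denotes the affine derivative. On the boundary $\nabla\nabla z$
is minus the extrinsic curvature, so (B) gives $z''\leq C(z+|z'|)$. Suppose
that $z'=0$ at $P'$. Measure the affine parameter backwards from $P'$, and let
$m\geq0$ be the maximum of $z'$ on $[0,\delta]$. Then $z\leq m\delta$ there,
and integrating from the last zero of $z'$ before the maximum gives
$m\leq C\delta(1+\delta)m$. For small $\delta$ this forces $m=0$ and
$z\equiv0$, which is false. So $z$ decreases at a nonzero rate as $c$ arrives
at $P'$. Any continuation of $c$ stays in $z\geq0$ and therefore makes a
corner. A short coordinate chord across that corner is timelike and lies in
$\cM$. Hence $c$ ends at $P'$.

\emph{Focusing.} Small deformations of $c$ with endpoints on the brane now
stay in $\cM$, so the usual variational arguments apply
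\cite[ch.~10]{ONeill}. The geodesic is normal to both surfaces, since
otherwise a first-order deformation makes it timelike. Thus $\ell$ is a
positive multiple of $u-n$ at $P_1$ and of $u+n$ at $P_2$. The expansions of
the two surfaces along $\ell$ satisfy $\theta_1<0<\theta_2$.

Take an affine parameter $s\in[0,1]$ and parallel transport an orthonormal
basis $e_1,e_2,e_3$ of $T_{P_1}\Sigma_1$. Set $V_i=e_i+\alpha_is\ell$, with
constants $\alpha_i$ chosen to make $V_i(1)$ tangent to $\Sigma_2$. Deform $c$
along $V_i$, keeping its ends on the two surfaces, and let $A_i$ be the
acceleration field of the deformation. The squared norm $N$ of the tangent
vanishes to first order in the deformation parameter $\varepsilon$, and
\begin{equation}
\tfrac12\,\de_\varepsilon^2N\big|_{\varepsilon=0}
=-R_{ABCD}V_i^A\ell^BV_i^C\ell^D+\frac{d}{ds}\,g(A_i,\ell).
\label{second}
\end{equation}
At the two ends $\sum_ig(A_i,\ell)$ equals $-\theta_1$ and $-\theta_2$.
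Summing (\ref{second}) over $i$ and integrating gives
$\theta_1-\theta_2-\int R_{AB}\ell^A\ell^Bds<0$. So the integral of
(\ref{second}) is negative for some $i$. Since $A_i$ can be chosen freely
between the endpoints, we can make (\ref{second}) a negative constant. The
deformed curves are then timelike, a contradiction.
\end{proof}

We now apply this to tilted slices. The tilt is described by a function
$w(\tau)$, the inverse of the Lorentz factor between $u$ and the comoving
observers. We call a continuous, piecewise smooth function $w$ on a compact
interval $[\tau_1,\tau_2]$ \emph{admissible} if $w=1$ at both ends, $0<w<1$ in
between, and
\begin{equation}
|\dot w-3Hw|<\rho+p-pw^2=\rho w^2+(\rho+p)(1-w^2)
\label{adm}
\end{equation}
on each closed smooth piece.

\begin{lemma}
\label{speed}
If $w$ is admissible, any causal curve in $\cM$ from a brane event
$(\tau',\bx')$ to a brane event $(\tau'',\bx'')$, with
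$\tau_1<\tau'<\tau''<\tau_2$, obeys
\begin{equation}
|\bx''-\bx'|\leq\int_{\tau'}^{\tau''}\frac{d\tau}{a\sqrt{1-w^2}} .
\label{limit}
\end{equation}
\end{lemma}

\begin{proof}
Since (\ref{adm}) is strict, we can round the corners of $w$. We can also
divide $w$ by a regular value slightly below $1$, which exists by Sard's
theorem, and shorten the interval accordingly. These steps change
(\ref{limit}) arbitrarily little. So we may assume that $w$ is smooth, with
$\dot w(\tau_1)<0<\dot w(\tau_2)$.

With $r=|\bx|$, define on the slab $\tau_1\leq\tau\leq\tau_2$ of the brane the
continuous function
\begin{equation}
F=r-X(\tau),\qquad X(\tau)=\int_{\tau_1}^\tau\frac{d\tau}{a\sqrt{1-w^2}} .
\end{equation}
The integral converges at both ends. The level sets of $F$ are spacelike, with
\begin{equation}
u=\frac1w\left(\de_\tau+\frac{\sqrt{1-w^2}}{a}\,\de_r\right),\qquad
\Theta=\frac{3Hw-\dot w}{w^2}+\frac{2\sqrt{1-w^2}}{a\,w\,r},
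\end{equation}
and $S(u,u)=(\rho+p-pw^2)/w^2$. By (\ref{theta}) and (\ref{adm}), if $r_0$ is
large enough, all level sets with $F\geq r_0$ are untrapped:
\begin{equation}
\theta_-<0<\theta_+ .
\label{untrapped}
\end{equation}
Such a level set meets the slice $\tau=\tau_j$ ($j=1,2$) tangentially, at a
radius $r_j$. Near this rim $\tau$ is a smooth function of $(r-r_j)^2$,
because $1-w^2$ has a simple zero. The level set therefore continues smoothly
through the rim by the reflection $r-r_j\to r_j-r$, and (\ref{untrapped})
holds at the rim too.

Let $U$ be the compact part $F\leq r_0$ of the slab. By (C), $J^+(U)$ meets
the slab in a compact set. Let $F_*$ be the maximum of $F$ on that set,
attained at a point $P_2$ in the causal future of some $P_1\in U$. Suppose
that $F_*>r_0$, and let $V$ be the part $F\geq F_*$ of the slab. No timelike
curve runs from $U$ to $V$, since its endpoint could be moved to larger $r$.
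Also $P_1\neq P_2$, so $\tau_1\leq\tau(P_1)<\tau(P_2)\leq\tau_2$.

The point $P_1$ lies on the level set $F=r_0$ or on the flat face
$\tau=\tau_1$, $r<r_0$. Otherwise it could be moved to the past within $U$,
giving a timelike curve from $U$ to $V$. On the level set $\theta_-<0$ by
(\ref{untrapped}). On the flat face
\[
\theta_-=3H-\rho<3H-\dot w(\tau_1)-\rho<0
\]
by (\ref{adm}). Let $\Sigma_1$ be a small piece, around $P_1$, of whichever
surface contains it. Let $\Sigma_2$ be a small piece of $F=F_*$ around $P_2$.
If $P_1$ is on the lower rim or $P_2$ on the upper rim, we use the reflected
continuation, which lies in $U$ or in $V$ respectively. In all cases
$\Sigma_1\subset U$ and $\Sigma_2\subset V$, and Lemma \ref{contact} gives a
timelike curve from $U$ to $V$. This contradiction shows that $F_*=r_0$.

Finally, place the origin on the line through $\bx'$ and $\bx''$, far behind
$\bx'$, and take $r_0=F(\tau',\bx')$. Then $F(\tau'',\bx'')\leq r_0$, which is
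(\ref{limit}).
\end{proof}

A \emph{shortcut} is a causal curve between brane events with
$|\Delta\bx|>\int d\tau/a$. By Lemma \ref{speed}, a time interval contains no
shortcuts if admissible functions can be made arbitrarily small on each of its
compact subintervals. This has two consequences. The first was observed by
Ishihara \cite{Ishihara}, and the second is the inequality of Leichenauer and
Levine \cite{LL}. We derive both in the form we need, without a low-energy
approximation.

\begin{lemma}
\label{noshort}
If there are no shortcuts within an open interval of $\tau$, then $\rho+p=0$
there, and
\begin{equation}
\int\left(\dot\psi^2-2\dot H\psi^2\right)\frac{d\tau}{a}\geq0
\label{smeared}
\end{equation}
for every smooth $\psi\geq0$ with compact support in that interval.
\end{lemma}

\begin{proof}
Put $\cR_{\mu\nu}=R_{\mu A\nu B}n^An^B$. Near the brane the metric is
\begin{equation}
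dz^2+\left[\gamma_{\mu\nu}-2zK_{\mu\nu}
+z^2\left(K_{\mu\alpha}K^\alpha{}_\nu-\cR_{\mu\nu}\right)+O(z^3)\right]
dx^\mu dx^\nu .
\end{equation}
Take a segment of the brane light ray $x^1=\int d\tau/a$ covering the support
of $\psi$. Let $s=\int a\,d\tau$ be its affine parameter and $\ell$ its
tangent, and write a prime for $d/ds$.

Displace the ray by $z=\varepsilon\psi$, $\delta x^1=\varepsilon\xi$. Its
tangent then has squared norm
$2\varepsilon[\xi'-\psi(\rho+p)/a^2]+O(\varepsilon^2)$. If $\psi(\rho+p)$ is
positive somewhere, choose $\xi'=\psi(\rho+p)/a^2-\delta$ with $\delta>0$
small. For small $\varepsilon>0$ the curve is timelike and $\Delta\xi>0$, so
it is a shortcut. Hence $\rho+p=0$, and $K_{\mu\nu}\propto\gamma_{\mu\nu}$.

Next take $z=\varepsilon\psi$, $\delta x^1=\varepsilon^2\xi$. The squared norm
is now $\varepsilon^2[2\xi'+\psi'^2-\cR(\ell,\ell)\psi^2]+O(\varepsilon^3)$.
In the same way we get a shortcut unless
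$\int[\psi'^2-\cR(\ell,\ell)\psi^2]\,ds\geq0$. The extrinsic curvature drops
out of the $\ell\ell$ component of the contracted Gauss equation, which
together with (A) gives
\[
-\cR(\ell,\ell)={}^{(4)}\!R_{\mu\nu}\ell^\mu\ell^\nu-R_{AB}\ell^A\ell^B
\leq-2\dot H/a^2 .
\]
This proves (\ref{smeared}).
\end{proof}

\section{Cosmological evolution of the brane}
\label{Cosm}

The bulk has now disappeared from the problem, and we only need to find
admissible functions. We consider first the whole history of the brane, then a
finite part of it, and finally a brane without mirror symmetry.

\subsection*{Case 1: eternal universes}

\begin{theorem}
\label{eternal}
Assume (A), (B) and (C). Suppose that, towards each end of the range of
$\tau$, either $a$ is unbounded or $\int\rho a^3d\tau$ diverges. Then
$\rho+p\equiv0$. If in addition $\int a^3d\tau$ diverges at both ends, then
$a$ is constant.
\end{theorem}

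\begin{proof}
Fix $\tau_0$, and for a large constant $C$ put
\begin{equation}
E(\tau)=\int_{\tau_0}^\tau\rho a^3d\tau,\qquad
Y=C-\sqrt{1+E^2},\qquad w=\frac{a^3}{Y}.
\end{equation}
By hypothesis $a^3+\sqrt{1+E^2}$ is unbounded towards both ends. Hence $w$
reaches $1$ on each side of $\tau_0$, and we let $\tau_1,\tau_2$ be the
nearest times at which it does. On $[\tau_1,\tau_2]$,
\[
|\dot w-3Hw|=w^2|\dot Y|/a^3<\rho w^2,
\]
so $w$ is admissible. As $C\to\infty$ the interval exhausts the range of
$\tau$, and $w\to0$ uniformly on compact sets. There are therefore no
shortcuts at all. Lemma \ref{noshort} gives $\rho+p\equiv0$ and
(\ref{smeared}).

Substituting $\psi=y/a$ in (\ref{smeared}) and integrating by parts, we get
\begin{equation}
0\leq\int\left(\dot y^2+2Hy\dot y-5H^2y^2\right)\frac{d\tau}{a^3}
\leq\int\left(2\dot y^2-4H^2y^2\right)\frac{d\tau}{a^3}.
\end{equation}
Under the last hypothesis, $v=\int_{\tau_0}^\tau a^3d\tau$ covers the real
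line. Take $y=\chi(v/L)$, where $\chi\geq0$ is smooth, has compact support and
equals $1$ on $[-1,1]$. Then
\begin{equation}
2\int_{|v|\leq L}\frac{H^2}{a^3}\,d\tau\leq\frac1L\int\chi'(x)^2dx ,
\end{equation}
and $L\to\infty$ gives $H\equiv0$.
\end{proof}

A universe that exists for all $\tau$, with $a\to\infty$ in both directions,
meets all the hypotheses on $a$ and is therefore impossible. In particular,
\emph{no predictable bulk obeying the NEC can produce the bounce of
\cite{DeRisi}}, whatever fields, potentials or time dependence are added. If
$\rho$ has a positive lower bound, as for a constant positive tension plus
ordinary matter, the theorem covers every eternal history with $a$ bounded
away from zero. Cyclic and emergent universes of this kind are then excluded,
and only a Minkowski brane such as that of \cite{RS} is left. The flat bounces
of \cite{MP} obey (A) and (B), so they must violate (C). The Cauchy horizon
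found for them in \cite{HM} is thus an instance of a general obstruction.

\subsection*{Case 2: bounces of finite duration}

When the brane carries matter, the obstruction appears in a finite time and
needs no asymptotic assumption. It is governed by the Riccati equation that
saturates (\ref{adm}),
\begin{equation}
2M^3\,(\dot W-3HW)=\rho+p-pW^2 .
\label{riccati}
\end{equation}

\begin{theorem}
\label{finite}
Assume (A), (B) and (C). Then no solution of (\ref{riccati}) passes from a
value $W<-1$ to a later value $W>1$.
\end{theorem}

\begin{proof}
Suppose that $W$ does, and let $\tau_0$ be its last zero on the way. By
uniqueness of solutions, $\rho+p$ cannot vanish identically just after
$\tau_0$. Passing to a nearby solution, we may therefore assume that
$W(\tau_0)=0$ and $(\rho+p)(\tau_0)>0$.

Let $W_\pm$ solve
\begin{equation}
\dot W_\pm-3HW_\pm=\nu\,(\rho+p-pW_\pm^2),\qquad
W_\pm(\tau_0\pm\delta)=\pm\varepsilon ,
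\end{equation}
forwards and backwards in time respectively. Fix $\nu<1$ close to $1$ and
$\delta>0$ small, with $\rho+p>0$ for $|\tau-\tau_0|\leq\delta$. By continuous
dependence, $W_\pm$ reaches $\pm1$ for all small $\varepsilon>0$. It does not
vanish before then, because $|W_\pm|/a^3$ grows away from $\tau_0$ while
$0<|W_\pm|\leq1$.

Define $w=\varepsilon$ for $|\tau-\tau_0|\leq\delta$, and $w=|W_\pm|$ outside
this interval until $w$ first equals $1$. The outer pieces obey (\ref{adm})
because $\nu<1$. The middle piece obeys it for small $\varepsilon$ because
$\rho+p>0$. Letting $\varepsilon\to0$ in Lemma \ref{speed}, we find no
shortcuts within $|\tau-\tau_0|<\delta$. Lemma \ref{noshort} then gives
$\rho+p=0$ there, a contradiction.
\end{proof}

The thresholds $\pm1$ cannot be replaced by $\pm c$ for any $c<1$. To see
this, take a pure AdS bulk of radius $L$ and a brane with radiation and a
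tension $0<\lambda<3/L$. The region that exchanges signals with the brane has
the form (\ref{diamond}), and (A), (B), (C) all hold. The brane obeys
\cite{Kraus}
\begin{equation}
H^2=\frac{\rho^2}{9}-\frac{1}{L^2},\qquad
\dot H=-\frac{\rho(\rho+p)}{3},\qquad \dot\rho=-3H(\rho+p).
\end{equation}
The function $W=-3H/\rho$ satisfies $\dot W=(\rho+p)(1-W^2)$ and
$3HW=-\rho W^2$, so it solves (\ref{riccati}). It runs from $-1$ at the big
bang to $+1$ at the big crunch.

Theorem \ref{finite} gives an explicit limit on the duration of a bounce.
Suppose that $H\leq0$ for a time $\Delta$ before $\tau_b$ and $H\geq0$ for a
time $\Delta$ after it. Suppose also that $\rho\geq\lambda>0$ and
$\rho+p\geq h>0$ throughout. The solution with $W(\tau_b)=0$ has $HW\geq0$, so
\[
2M^3\dot W\geq h(1-W^2)+\lambda W^2\qquad\text{while } |W|\leq1 .
\]
Putting $|W|=\sin\alpha$, we see that $|W|$ crosses $1$ on each side of
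$\tau_b$ within a time
\[
\int_0^{\pi/2}\frac{2M^3\cos\alpha\,d\alpha}{h\cos^2\alpha+\lambda\sin^2\alpha}
<\int_0^{\pi/2}\frac{2M^3\,d\alpha}{h\cos^2\alpha+\lambda\sin^2\alpha}
=\frac{\pi M^3}{\sqrt{\lambda h}} .
\]
If $\lambda$ is the tension, Newton's constant on the brane is given by
$8\pi G=\lambda/6M^6$ \cite{SMS}. We conclude that
\begin{equation}
\Delta<\frac{\pi M^3}{\sqrt{\lambda h}}=\sqrt{\frac{\pi}{48\,G\,h}} .
\label{duration}
\end{equation}
This is less than the Hubble time $\sqrt{3/8\pi Gh}$ of an ordinary universe
of density $h$. In a predictable bulk obeying the NEC, the contraction and the
following expansion cannot both last that long.

\subsection*{Case 3: a bounce without mirror symmetry}

A flat bounce outside the horizon does exist for a real Kalb-Ramond field if
the brane joins an interior to an exterior. This is the dark bubble gluing
\cite{Bubble}. Its use to avoid the Cauchy horizon is due to Sherpa et al.\
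\cite{Sherpa1,Sherpa2}. The charged model of \cite{Sherpa2} has a spherical
brane, and its bounce is located numerically from the low-energy Friedmann
equation. The following flat version can be treated exactly, with any brane
matter obeying the NEC.

Use (\ref{static}) with
\begin{equation}
f_-=k_-^2R^2-\frac{\mu}{R^2}+\frac{Q^2}{3R^4}\quad(R<a),\qquad
f_+=k_+^2R^2+\frac{Q^2}{3R^4}\quad(R>a),
\end{equation}
where $k_->k_+>0$ and $4\mu^3>3k_-^2Q^4$. The interior is then a non-extremal
black hole of positive mass. The flux is continuous across the brane, which we
take to be neutral and decoupled from the dilaton. Let its matter be
conserved, with $\rho+p\geq0$, so that $\beta(a)=\rho/3M^3$ does not increase
with $a$. We require only that $0<\beta(\infty)<k_--k_+$.

The junction condition is $b_--b_+=\beta$, where
$b_\pm=\sqrt{H^2+f_\pm(a)/a^2}$. It is solved by
\begin{equation}
H^2=b_+^2-k_+^2-\frac{Q^2}{3a^6},\qquad
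b_+=\frac{k_-^2-k_+^2-\mu/a^4}{2\beta}-\frac{\beta}{2},
\label{bubble}
\end{equation}
wherever this $b_+$ is positive. The function $b_+$ is negative for small $a$,
has positive derivative wherever it is non-negative, and tends to a limit
$b_\infty>k_+$. It thus has a single zero $a_*$. The expression for $H^2$ is
negative at $a_*$, has positive derivative for $a>a_*$, and tends to
$H_\infty^2=b_\infty^2-k_+^2>0$. It therefore has exactly one zero $a_b>a_*$,
and this zero is simple. The brane contracts from a de Sitter phase, bounces
smoothly at $a_b$, and expands into another de Sitter phase.

For every $a\geq a_b$ we have $b_->b_+>0$, and hence $f_-(a)>f_+(a)>0$. The
entire trajectory lies outside the event horizon, with no further condition on
the parameters or on the amount of radiation. For pure tension and $Q=0$,
equation (\ref{bubble}) integrates to
\begin{equation}
a^4=\frac{\mu}{2\beta H_\infty^2}
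\left(b_\infty+k_+\cosh4H_\infty\tau\right).
\label{exact}
\end{equation}
There is no conflict with Theorem \ref{eternal}. Two mirror copies of the
exterior would need a negative density $-6M^3b_+$. Two copies of the interior
of (\ref{exact}) would need a density $6M^3b_-$ that grows with $a$, and so
$\rho+p<0$.

\section{Conclusions and outlook}
\label{Concl}

We have shown that a flat, mirror-symmetric brane of positive energy cannot
undergo an eternal bounce if the NEC holds and the bulk is predictable. No
assumption was made about the bulk fields, the symmetry of the bulk or the
energy exchanged with the brane. For a bounce of finite duration, equation
(\ref{riccati}) provides a sharp test that can be applied without solving the
5-dimensional equations, and it leads to the bound (\ref{duration}).

None of the three assumptions can be omitted. The metric of \cite{DeRisi}
violates only (A), the doubled interior of (\ref{exact}) violates only (B),
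and the flat bounces of \cite{MP} violate only (C). Flatness is needed because
a closed de Sitter brane bounces in pure AdS. Mirror symmetry is needed
because of the solutions (\ref{bubble}). These achieve the aim of
\cite{DeRisi} with a real 2-form and a positive mass, and they survive the
addition of ordinary matter. Their exterior, however, extends to the AdS
boundary, so gravity is not localized in the Randall-Sundrum manner. We have
not examined their perturbative stability.

Several questions remain. When (A) and (B) hold, our theorems show that
predictability fails, but they do not show that the resulting Cauchy horizon
is always unstable. We have also taken the brane to be exactly homogeneous and
flat. Lemma \ref{contact} uses neither property, so extensions to open and to
inhomogeneous branes may be possible. Finally, it would be interesting to
treat a brane between two unequal interiors, and to include induced-gravity or
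Gauss-Bonnet terms, which modify (\ref{junction}).

\end{document}
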